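\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}

\begin{document}

\title{On containers for subgroups and a non-abelian Bogolyubov-type lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subgroups lying inside a set of size $N$ in an abelian group of bounded exponent can all be placed inside $N^{O(1)}$ subgroups of size $N^{O(1)}$. It follows that Bogolyubov-type lemmas pass from such a group $V$ to $\Gamma$-bi-invariant subsets of $V \rtimes \Gamma$ with only polynomial loss, uniformly in the finite group $\Gamma$.
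\end{abstract}

\maketitle

\setcounter{section}{1}

Let $A$ be a finite subset of a group with $|A^2| \leq K|A|$. The set $A$ may be quite irregular, but one expects short products of $A$ and $A^{-1}$ to contain something much closer to a group. The basic result of this kind is due to Sanders.
\begin{theorem}[{\cite{San10}}]\label{thm.sanders}
Let $A$ be a finite non-empty subset of a group with $|A^2| \leq K|A|$, and let $k \in \N$. Then some symmetric set $S$ containing the identity has $S^k \subset A^2A^{-2}$ and $|S| \geq \exp(-K^{O(k)})|A|$.
\end{theorem}
Croot and Sisask \cite{CS} improved the bound, and the theorem is a first step in the structure theory of approximate groups \cite{BGT}, for which quasi-polynomial bounds have recently been announced (see \cite{JT}). Green \cite[Problem 29]{Gre} has asked whether a lemma of this type holds with polynomial dependence on $K$.

In abelian groups of bounded exponent the polynomial Bogolyubov conjecture \cite{GT} predicts that it does, with $S$ a subgroup, provided that a bounded number of further summands is allowed. This is open even in $\F_2^n$, despite the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}. For the known bounds see \cite{San12,Fei,PRS,HKL}.

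We do not settle either question. What we do is remove, for abelian normal subgroups of bounded exponent, a difficulty that the first question has and the second does not. A non-abelian set can carry a huge group of symmetries, and any large structured subset has to respect many of them.

To be specific, let a finite group $\Gamma$ act on an abelian group $V$, and let $A \subset V \rtimes \Gamma$ have $\Gamma A\Gamma=A$. Then $A=B\Gamma$ for a $\Gamma$-invariant set $B \subset V$, and
\begin{equation*}
A^2=(B+B)\Gamma \textrm{ and } A^lA^{-l}=(lB-lB)\Gamma.
\end{equation*}
A large subgroup $W \subset lB-lB$ is of no immediate use, since its stabiliser may be a negligible part of $\Gamma$. Nor can we ask for $W$ to be $\Gamma$-invariant: an example at the end of the paper shows that this has super-polynomial cost for every fixed $l$. Our first result shows that the symmetry can always be broken cheaply.
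\begin{theorem}\label{thm.main}
Suppose that $V$ is an abelian group of exponent $r$, that $\Gamma$ is a finite group acting on $V$ by automorphisms, and that $B \subset V$ is finite, non-empty and $\Gamma$-invariant. Put $A:=B\Gamma$ and suppose that $|A^2| \leq K|A|$. If $lB-lB$ contains a subgroup of size at least $|B|/L$, where $l \in \N$ and $L \geq 1$, then there is a subgroup $S$ of $V \rtimes \Gamma$ with
\begin{equation*}
S \subset A^{2l}A^{-2l} \textrm{ and } |S| \geq (K^lL)^{-O(r^3)}|A|.
\end{equation*}
\end{theorem}
All implied constants are absolute, and in particular nothing depends on $\Gamma$. There are three immediate consequences.

First, the polynomial Bogolyubov conjecture for abelian groups of exponent $r$ is \emph{equivalent} to its analogue for all these non-abelian sets. No choice of $\Gamma$ can produce a counterexample unless there is already an abelian one.

Secondly, if $B$ contains a coset of a subgroup of size at least $|B|/K$ then we may take $l=1$. For such sets Theorem \ref{thm.sanders} holds with $|S| \geq K^{-O(r^3)}|A|$, for all $k$ at once.

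Thirdly, Hosseini, Kelley and Lovett \cite[Theorem 3]{HKL} show that if $B \subset \F_2^n$ has density $\alpha$ then $8B$ contains a subspace of codimension $O(\log^2(2/\alpha))$. Hence $A^{16}$ contains a subgroup of index $\exp(O(\log^2(2/\alpha)))$ in $\F_2^n \rtimes \Gamma$.

Behind Theorem \ref{thm.main} is a fact about sets on which no additive hypothesis is made at all.
\begin{theorem}\label{thm.cont}
Suppose that $G$ is an abelian group of exponent $r$, that $Y \subset G$ is finite and non-empty, and that $M \geq 2$. Then there is a family $\mathcal{C}$ of subgroups of $G$ with
\begin{equation*}
|\mathcal{C}| \leq M^{O(r^3)} \textrm{ and } |U| \leq M^{36}|Y| \textrm{ for all } U \in \mathcal{C},
\end{equation*}
such that every subgroup $I \subset Y$ with $|I| \geq |Y|/M$ is contained in a member of $\mathcal{C}$.
\end{theorem}
Taking $M=|Y|$ covers every subgroup inside $Y$. Counting generators gives only $|Y|^{\log_2|Y|}$ in this case, and the set $Y=\F_2^n$ really does contain $|Y|^{\Omega(\log |Y|)}$ subgroups. The statement is modelled on the container theorems for hypergraphs \cite{BMS,ST}, although the proof is unrelated.

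The closest earlier work we know of is of two kinds. Cohen and Zakharov \cite{CZ} find a subspace of polynomial size having large intersection with a set of moderate doubling in $\F_2^n$. We need exact containment, and we need it for a whole family of subgroups. In the other direction, theorems of Schlichting and Bergman--Lenstra type \cite{Sch,BL} find an invariant subgroup close to an almost invariant one; for subspaces there are quantitative forms due to Kazhdan and Polishchuk \cite{KP} and Polishchuk and Ryan \cite{PR}. The invariant subgroup need not lie in a bounded sumset.

The proofs use entropy. We write $\Ent$ for Shannon entropy, $\Inf$ for mutual information, and $\pi_U$ for the quotient map by a subgroup $U$. Given random variables $X$ and $Y$ in a finite abelian group $G$, their Ruzsa distance is
\begin{equation*}
d[X;Y]:=\Ent(X'-Y')-\tfrac{1}{2}\Ent(X)-\tfrac{1}{2}\Ent(Y),
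\end{equation*}
where $X'$ and $Y'$ are independent copies of $X$ and $Y$. It is at least $\frac12|\Ent(X)-\Ent(Y)|$.

We quote two results. The entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT1} says that if $X$ and $Y$ are jointly distributed and $Z=X+Y$, then
\begin{equation}\label{eq.bsg}
\sum_z \P(Z=z)\,d[(X|Z=z);(Y|Z=z)] \leq 3\Inf(X;Y)+2\Ent(Z)-\Ent(X)-\Ent(Y).
\end{equation}
The entropic form of Marton's conjecture \cite[Theorem 1.3]{GGMT2} provides $C_r=O(r^3)$ with the following property. If the exponent of $G$ divides $r$, then for every $X$ there is a subgroup $H$ whose uniform distribution $u_H$ has
\begin{equation*}
\delta:=d[X;u_H] \leq C_rd[X;X].
\end{equation*}
We have $\delta=\Ent(\pi_H X)+\frac12(\log|H|-\Ent(X))$ and $|\log |H|-\Ent(X)| \leq 2\delta$, so
\begin{equation}\label{eq.pfr}
\Ent(\pi_HX) \leq 2C_rd[X;X] \textrm{ and } \log|H| \leq \Ent(X)+2C_rd[X;X].
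\end{equation}
We put $J:=\lceil 30C_r \rceil$ for the rest of the paper.

We shall need to attach a subgroup to $X$ without making any choices. For subgroups $U$ of $G$ define
\begin{equation*}
\Phi_X(U):=4\Ent(\pi_UX)+\log|U|.
\end{equation*}
The variables $\pi_UX$ and $\pi_{U'}X$ jointly determine $\pi_{U\cap U'}X$, and each of them determines $\pi_{U+U'}X$. Since $|U\cap U'||U+U'|=|U||U'|$, submodularity of entropy gives
\begin{equation*}
\Phi_X(U\cap U')+\Phi_X(U+U') \leq \Phi_X(U)+\Phi_X(U').
\end{equation*}
The minimisers of $\Phi_X$ are therefore closed under intersection, and we call the smallest one the \emph{hull} of $X$. (This is the familiar way of producing atoms of a submodular function.) The hull depends only on the law of $X$ and is respected by isomorphisms. By (\ref{eq.pfr}), the hull $U$ satisfies
\begin{equation}\label{eq.hull}
\Phi_X(U) \leq \Ent(X)+10C_rd[X;X].
\end{equation}

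Finally, if $I$ is a random subgroup of $G$ then by \emph{samples} from $I$ we mean elements which, conditional on $I$, are independent and uniform on $I$. We write $h(I)$ for the entropy of one sample. This can be much smaller than the entropy of $I$ itself, but the next proposition shows that a modest enlargement of $I$ closes the gap.
\begin{proposition}\label{prop.main}
Suppose that $G$ is a finite abelian group of exponent dividing $r$ and $I$ is a random subgroup of $G$. Then there is a random subgroup $U$, jointly distributed with $I$, such that $I \subset U$ almost surely,
\begin{equation*}
\Ent(U) \leq 2Jh(I) \textrm{ and } \E\log|U| \leq 4h(I).
\end{equation*}
Moreover, every automorphism of $G$ preserving the law of $I$ preserves the law of $U$.
\end{proposition}
Here $\Ent(U)$ is the entropy of $U$ as a random element of the set of subgroups of $G$. We deduce the two theorems before proving the proposition.
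\begin{proof}[Proof of Theorem \ref{thm.main}]
We may replace $V$ by the finite group generated by $B$. Let $W \subset lB-lB$ be the given subgroup and put $M:=K^{4l}L$. Since $|B+B| \leq K|B|$, the Pl\"unnecke--Ruzsa inequality gives
\begin{equation*}
|lB-lB+W| \leq |2lB-2lB| \leq K^{4l}|B| \leq M|W|.
\end{equation*}

We first pass to an invariant subgroup in which $W$ is dense. Let $\gamma$ be uniform on $\Gamma$, let $X$ be a sample from $\gamma W$, and let $V_0$ be the hull of $X$. The law of $X$ is $\Gamma$-invariant, and hence so is $V_0$. Put $W_0:=W \cap V_0$. As $X$ takes values in $lB-lB$ we have $\Ent(\pi_WX) \leq \log M$, while
\begin{equation*}
\Ent(\pi_{V_0}X) \geq \Ent(\pi_{V_0}X|\gamma)=\log[W:W_0].
\end{equation*}
The inequality $\Phi_X(V_0) \leq \Phi_X(W)$ now yields
\begin{equation*}
3\log[W:W_0]+\log[V_0:W_0] \leq 4\log M.
\end{equation*}
Writing $n:=[V_0:W_0]$ we conclude that
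\begin{equation}\label{eq.dense}
n \leq M^4 \textrm{ and } |V_0| \geq M^{-4/3}|W| \geq M^{-3}|B|.
\end{equation}
If $n=1$ then $S:=V_0\Gamma$ has the required properties, so assume that $n \geq 2$.

The group $\Gamma$ acts on the dual group $\widehat{V_0}$. Let $\Lambda \subset \widehat{V_0}$ be the annihilator of $W_0$, which has size $n$, and define
\begin{equation*}
p(\xi):=\P(\xi \in \gamma\Lambda) \textrm{ and } Y:=\{\xi \in \widehat{V_0}: p(\xi) \geq 1/(2n)\}.
\end{equation*}
The set $Y$ is $\Gamma$-invariant, and since $\sum_\xi p(\xi)=n$ we have $|Y| \leq 2n^2 \leq n^3$. If $\gamma'$ is an independent copy of $\gamma$ then
\begin{equation*}
\P(\gamma\Lambda \cap \gamma'\Lambda \not\subset Y) \leq \sum_{\xi \not\in Y}p(\xi)^2 \leq \frac12.
\end{equation*}
We may therefore let $I$ be $\gamma\Lambda \cap \gamma'\Lambda$ conditioned to lie in $Y$. Its law is $\Gamma$-invariant and $h(I) \leq 3\log n$.

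Apply Proposition \ref{prop.main} to $I$, and write $q$ for the law of the resulting subgroup $U$. Then
\begin{equation*}
\E\log\frac{|U|}{q(U)}=\E\log|U|+\Ent(U) \leq (6J+12)\log n,
\end{equation*}
so some $U_*$ in the support of $q$ has $|U_*|/q(U_*) \leq n^{6J+12}$. Since $q$ is $\Gamma$-invariant, the orbit of $U_*$ has at most $1/q(U_*)$ members. Its stabiliser $\Gamma_*$ thus satisfies
\begin{equation*}
|U_*|[\Gamma:\Gamma_*] \leq n^{6J+12}.
\end{equation*}
Furthermore $U_* \supset \gamma_1\Lambda \cap \gamma_2\Lambda$ for some $\gamma_1,\gamma_2 \in \Gamma$, and taking annihilators in $V_0$ gives
\begin{equation*}
U_*^\perp \subset \gamma_1W_0+\gamma_2W_0 \subset 2lB-2lB.
\end{equation*}
Now $\Gamma_*$ normalises $U_*^\perp$, so $S:=U_*^\perp\Gamma_*$ is a subgroup contained in $A^{2l}A^{-2l}$. It has size at least $n^{-6J-12}|V_0||\Gamma|$, and (\ref{eq.dense}) completes the proof.
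\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.cont}]
We begin by showing that if $Y_0$ is a set of size at most $N$ in an abelian group of exponent dividing $r$, where $N \geq 2$, then each subgroup inside $Y_0$ lies in one of $N^{O(J)}$ subgroups of size at most $N^{12}$. We may work in the finite group generated by $Y_0$.

Let $\mathcal{F}$ be any non-empty family of subgroups inside $Y_0$ and let $I$ be uniform on $\mathcal{F}$, so that $h(I) \leq \log N$. Take $U$ from Proposition \ref{prop.main}, with law $q$. By Markov's inequality each of the events
\begin{equation*}
|U|>N^{12} \textrm{ and } q(U)<N^{-6J}
\end{equation*}
has probability at most $1/3$. Thus a list of at most $N^{6J}$ subgroups of size at most $N^{12}$ accounts for at least a third of $\mathcal{F}$. We remove those members and repeat. There are at most $N^{\log_2N}$ subgroups inside $Y_0$, so $O(\log^2N)$ rounds suffice and the claim follows.

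Now consider the subgroups inside $Y$ of size at least $|Y|/M$; we may suppose there is at least one. Choose a maximal collection $I_1,\dots,I_t$ of them whose pairwise intersections have size less than $|Y|/(2M^2)$. Put $\sigma:=\sum_a|I_a| \geq t|Y|/M$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\frac{\sigma^2}{|Y|} \leq \sum_{a,b}|I_a\cap I_b| \leq \sigma+\frac{t^2|Y|}{2M^2} \leq \sigma+\frac{\sigma^2}{2|Y|},
\end{equation*}
whence $\sigma \leq 2|Y|$ and $t \leq 2M$.

Let $Y_a \subset G/I_a$ be the set of cosets containing at least $|Y|/(2M^2)$ elements of $Y$, so that $|Y_a| \leq 2M^2 \leq M^3$. If $I \subset Y$ is a subgroup of size at least $|Y|/M$, then by maximality there is some $a$ with $|I\cap I_a| \geq |Y|/(2M^2)$, and consequently $\pi_{I_a}(I) \subset Y_a$. We apply the claim to each $Y_a$ with $N=M^3$, and let $\mathcal{C}$ consist of the pre-images in $G$ of all the subgroups obtained.
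\end{proof}
The proposition comes from repeated use of the next lemma, in which a bounded number of samples halves the entropy still to be explained.
\begin{lemma}\label{lem.it}
Suppose that $G$ is a finite abelian group of exponent dividing $r$, that $I$ is a random subgroup of $G$, and that $X,X_1,X_2,\dots$ are samples from $I$. Then there is some $1 \leq j \leq J$ such that, writing $P:=(X_1,\dots,X_j)$ and $U_P$ for the hull of the conditional law of $X$ given $P$, we have
\begin{equation*}
\Ent(\pi_{U_P}X|P) \leq h(I)/2 \textrm{ and } \E\log|U_P| \leq 2h(I).
\end{equation*}
\end{lemma}
\begin{proof}
Put $e_i:=\Ent(X|X_1,\dots,X_i)$. These numbers are non-negative and non-increasing, with $e_0=h(I)$, so there is some $1 \leq j \leq J$ with $e_{j-1}-e_j \leq h(I)/J$. Writing $Q:=(X_1,\dots,X_{j-1})$, exchangeability of the samples gives
\begin{equation*}
\Inf(X_j;X_{j+1}|Q)=e_{j-1}-e_j \leq h(I)/J.
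\end{equation*}

Let $Z:=X_j+X_{j+1}$. Because $I$ is a subgroup, conditional on $I$ and $Q$ each of the pairs $(Z,X_j)$ and $(Z,X_{j+1})$ is uniform on $I \times I$. Therefore both $(Q,Z,X_j)$ and $(Q,Z,X_{j+1})$ have the same law as $(P,X)$. This has two consequences. First,
\begin{equation*}
\Ent(Z|Q)=\Ent(X_j|Q)=\Ent(X_{j+1}|Q).
\end{equation*}
Secondly, if $\mu_p$ denotes the law of $X$ given $P=p$, then $X_j$ and $X_{j+1}$ both have law $\mu_p$ given $(Q,Z)=p$.

We apply (\ref{eq.bsg}) to $X_j$ and $X_{j+1}$ conditional on each value of $Q$, and average. The three entropy terms on the right cancel, leaving
\begin{equation*}
\E\, d[\mu_P;\mu_P] \leq 3h(I)/J.
\end{equation*}
Averaging (\ref{eq.hull}) over $P$ now gives
\begin{equation*}
4\Ent(\pi_{U_P}X|P)+\E\log|U_P| \leq e_j+30C_rh(I)/J \leq 2h(I).
\end{equation*}
Both terms on the left are non-negative, and the lemma follows.
\end{proof}
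\begin{proof}[Proof of Proposition \ref{prop.main}]
We construct random records $P_0,P_1,\dots$, each taking finitely many values and extending the one before, together with subgroups $U_0 \subset U_1 \subset \dots$ such that $U_t$ is determined by $P_t$. Let $X$ be uniform on $I$ conditional on $I$ and all the records, and put
\begin{equation*}
h_t:=\Ent(\pi_{U_t}X|P_t).
\end{equation*}
We start with $P_0$ empty and $U_0=\{0\}$, so that $h_0=h(I)$.

Suppose that stage $t$ is complete, and condition on a value of $P_t$. Then $U_t$ is fixed, $\pi_{U_t}(I)$ is a random subgroup of $G/U_t$, and $\pi_{U_t}X$ is a sample from it. Apply Lemma \ref{lem.it} to this random subgroup, taking the least $j$ for which the conclusion holds. Form $P_{t+1}$ by appending $j$ fresh samples from $\pi_{U_t}(I)$ to $P_t$, and let $U_{t+1}$ be the pre-image in $G$ of the corresponding hull. Averaging over $P_t$ we get
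\begin{equation*}
h_{t+1} \leq h_t/2, \quad \E\log[U_{t+1}:U_t] \leq 2h_t \textrm{ and } \Ent(P_{t+1}|P_t) \leq Jh_t.
\end{equation*}
Summing the geometric series shows that for every $t$
\begin{equation*}
\Ent(U_t) \leq \Ent(P_t) \leq 2Jh(I) \textrm{ and } \E\log|U_t| \leq 4h(I).
\end{equation*}

As $G$ is finite the sequence $(U_t)_t$ is eventually constant; call its limit $U$. The law of $U_t$ converges to that of $U$ on a finite set, so both bounds pass to $U$. Moreover
\begin{equation*}
\E\log|\pi_U(I)| \leq \E\log|\pi_{U_t}(I)|=\Ent(\pi_{U_t}X|I,P_t) \leq h_t \rightarrow 0,
\end{equation*}
and so $I \subset U$ almost surely.

The only selections made were of a least integer and of a hull, and both are respected by isomorphisms. An automorphism $\gamma$ of $G$ therefore carries the process built from $I$ to the process built from $\gamma I$. This proves the last assertion.
\end{proof}

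We close with some remarks. Conditioning on a few terms of an exchangeable sequence to make the others nearly independent is the `pinning' or `correlation rounding' device of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. Applying (\ref{eq.bsg}) to two nearly independent variables and their sum is borrowed from the endgame of \cite{GGMT1}. What makes them work together here is that samples from a random subgroup can be added without changing their law, and this property survives both conditioning and passage to a quotient. The iteration may then run indefinitely without using up any summands.

The passage from $l$ to $2l$ in Theorem \ref{thm.main} reflects the use of two conjugates of $W$, and in general a subgroup cannot be given a small orbit without leaving the invariant set in which it lies. Let $V=\F_2^n$, let $\Gamma$ be the stabiliser in $\mathrm{GL}_n(\F_2)$ of a vector $z \neq 0$, and let $B=V\setminus\{z\}$. Then $B$ contains a hyperplane. On the other hand, the annihilator of any subspace $W \subset B$ contains one of the $2^{n-1}$ characters that are non-trivial at $z$, and $\Gamma$ permutes these transitively. The index of $W$ times the size of its orbit is thus at least $2^{n-1}$.

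Lastly, here is the example showing that $S$ cannot be required to contain $\Gamma$. Fix $m \in \N$, let $V$ be the space of functions $\{1,\dots,n\}^{m+1} \rightarrow \F_2$, and let $\Gamma=\mathrm{Sym}(n)^{m+1}$ act coordinatewise. Let $B$ be the set of functions which, for each $1 \leq a \leq m+1$, vanish on some slice $\{x:x_a=c_a\}$. Then $B$ contains a subspace of index at most $K:=2^{(m+1)n^m}$, so by Theorem \ref{thm.main} the set $A^2A^{-2}$ contains a subgroup of size $K^{-O(1)}|A|$.

However, every element of $mB$ vanishes on one of the $n^m$ lines parallel to the last axis, as we see by using the $a$th slice of the $a$th summand. If $W \subset mB$ is an invariant subspace then its restrictions to these lines have a common dimension $e$, and the union bound gives $1 \leq n^m2^{-e}$. Hence $\dim W \leq mn^m\log_2n$, whereas $\dim V=n^{m+1}$. For large $n$, every subgroup $S$ with $\Gamma \subset S \subset A^m$ therefore has
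\begin{equation*}
|S| \leq \exp(-c_m\log^{1+1/m}K)|A|,
\end{equation*}
where $c_m>0$ depends only on $m$.

\end{document}
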